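\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\SS{\mathbb S}
\def\pt{\partial}
\def\LL{\mathcal L}

\begin{document}
\title[The first Robin eigenvalue in hyperbolic space]{A sharp bound for the first Robin eigenvalue with negative boundary parameter in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\HH^n$ be a bounded domain with smooth boundary in hyperbolic space. We study its first Robin eigenvalue with boundary parameter $-\beta<0$. First we prove that for $n\geq3$ and every $\beta>0$, the geodesic ball is the unique maximizer among all domains with the same boundary area. No convexity or topological condition is needed. Second we show that this fails for $n=2$: if $0<\beta<2/3$, no sufficiently large geodesic disk is a maximizer, even among convex domains. This gives a negative answer to a question of Celentano, Krej\v{c}i\v{r}\'{\i}k and Lotoreichik.
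\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Isoperimetric inequalities for the Robin Laplacian are most delicate when the boundary parameter is negative. Bareket \cite{Bar77} conjectured that the disk then maximizes the first eigenvalue among planar domains of given area. Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK15} found that annuli can do better. If the boundary area is prescribed instead, the Euclidean ball is optimal. This was proved in the plane by Antunes, Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{AFK17}, for convex domains in $\R^n$ by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT19}, and very recently for all Lipschitz domains by Zhao \cite{Zha26}. For surfaces and for convex domains in the sphere see \cite{KL22,ACC25}. Here we treat the hyperbolic space $\HH^n$ of curvature $-1$.

Let $\Omega\subset\HH^n$ be a bounded domain (a connected open set) with smooth boundary and outward unit normal $\nu$. For $\beta>0$ we consider the problem
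\begin{equation}\label{eq-problem}
\begin{cases}
-\Delta u=\lambda u,&\text{in }\Omega,\\
\pt_\nu u=\beta u,&\text{on }\pt\Omega.
\end{cases}
\end{equation}
Its first eigenvalue is negative and is given by
\begin{equation}\label{v-c}
\lambda_1(\Omega)=\min_{0\neq u\in H^1(\Omega)}\frac{\int_\Omega|\nabla u|^2dx-\beta\int_{\pt\Omega}u^2da}{\int_\Omega u^2dx}.
\end{equation}

Celentano, Krej\v{c}i\v{r}\'{\i}k and Lotoreichik \cite{CKL26} posed the following open problem: does the geodesic disk maximize $\lambda_1$ among smooth simply connected domains in $\HH^2$ of given perimeter? The question makes sense for arbitrary domains in every dimension. The closest result known to us is due to Chen and Li \cite{CL26}, who compare with the ball under the assumption that $\Omega$ is horospherically convex, i.e., that all principal curvatures of $\pt\Omega$ are at least $1$.

The method of \cite{AFK17,BFNT19} meets a real obstruction in $\HH^n$. It needs the Minkowski inequality, which says that the ball has the least total mean curvature for given boundary area. For simply connected domains in $\HH^2$ this inequality is reversed, by the Gauss--Bonnet formula and the isoperimetric inequality. In $\HH^3$ it fails even for convex domains; see \cite{GS23,Hon26}.

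Our first result settles the problem in all dimensions $n\geq3$.

\begin{thm}\label{thm1}
Let $\Omega\subset\HH^n$ ($n\geq3$) be a bounded domain with smooth boundary, and let $B_R$ be a geodesic ball with $|\pt B_R|=|\pt\Omega|$. Then for every $\beta>0$,
\begin{equation}\label{bound1}
\lambda_1(\Omega)\leq\lambda_1(B_R),
\end{equation}
with equality if and only if $\Omega$ is a geodesic ball.
\end{thm}

For $k>0$ let $\sigma(\Omega,k)$ be the first eigenvalue of the Steklov problem $\Delta u=k^2u$, $\pt_\nu u=\sigma u$. It is the best constant in the trace inequality
\[
\int_\Omega(|\nabla u|^2+k^2u^2)\,dx\geq\sigma(\Omega,k)\int_{\pt\Omega}u^2da,\quad u\in H^1(\Omega).
\]
Applying Theorem~\ref{thm1} with $\beta=\sigma(B_R,k)$, for which $\lambda_1(B_R)=-k^2$, we obtain the following.

\begin{corr}
For $\Omega$ and $B_R$ as in Theorem~\ref{thm1} and every $k>0$, we have $\sigma(\Omega,k)\leq\sigma(B_R,k)$, with equality if and only if $\Omega$ is a geodesic ball.
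\end{corr}

The proof uses an analogue of the hull in Xiong's work \cite{Xio23} on the exterior Steklov problem. There, following Bray and Miao \cite{BM08}, a surface is replaced by its minimizing hull, whose mean curvature vanishes off the contact set. A modified Hawking mass in the spirit of \cite{HW15} then controls $\int H^2$ along a family of surfaces, and this control is integrated over the family to give a sharp bound for the capacity. Like our proof, that scheme rests on a Willmore type inequality. Unlike the Minkowski inequality, such inequalities survive in $\HH^n$ for $n\geq3$; cf.\ \cite{Hu18}.

We work inside $\Omega$, and without a flow. We replace the logarithm of the first eigenfunction by a hull $\psi$, which solves a quasilinear equation off the contact set. Our surfaces are the level sets of $|\nabla\psi|$. We parametrize the relevant parts of them by the sphere at infinity, by touching $\psi$ with multiples of Busemann functions. This step is a hyperbolic form of the Alexandrov--Bakelman--Pucci method as used by Cabr\'e \cite{Cab08}. It also uses the link between horospherical support functions and conformal metrics \cite{EGM09}. A differential inequality (Proposition~\ref{prop-Z}) takes the place of the monotonicity of the Hawking mass. The sharp Sobolev inequality on the sphere at infinity takes the place of the Gauss--Bonnet formula, as it does for example in \cite{BHW16}.

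The Sobolev inequality just mentioned needs $n\geq3$. Our second result shows that the restriction cannot be removed, so that the question of \cite{CKL26} has a negative answer.

\begin{thm}\label{thm2}
Let $0<\beta<2/3$. There is $R_0=R_0(\beta)$ with the following property. For every $R\geq R_0$ there are smooth simply connected domains $\Omega\subset\HH^2$, arbitrarily close to the geodesic disk $B_R$ in the $C^\infty$ topology, such that
\[
|\pt\Omega|=|\pt B_R|\quad\text{and}\quad\lambda_1(\Omega)>\lambda_1(B_R).
\]
\end{thm}

\begin{rem}
Since $\pt B_R$ has curvature $\coth R>1$, these domains may be taken horospherically convex. We do not decide whether the disk is a maximizer in $\HH^2$ when $\beta\geq2/3$.
\end{rem}

Theorem~\ref{thm2} requires a lower bound for an eigenvalue. We get it from Protter's vector field method \cite{Pro60}, in the form used in \cite{Xio23}, and a second order expansion around the disk. For the Euclidean second variation see \cite{FNT15}.

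The paper is arranged as follows. Section~\ref{sec2} treats the geodesic ball and collects the tools we need. In Section~\ref{sec3} we construct the hull. In Section~\ref{sec4} we derive the estimates on the sphere at infinity and prove Theorem~\ref{thm1}. Section~\ref{sec5} contains the proof of Theorem~\ref{thm2}. Two elementary lemmas are proved in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

Throughout we write $m=n-1$, $S=\sinh r$ and $C=\cosh r$. We denote by $g$ the metric of $\HH^n$, by $\omega$ the area of $\SS^m$, and by $\mu$ the uniform probability measure on $\SS^m$. The first eigenfunction of \eqref{eq-problem} is smooth and positive on $\overline\Omega$ and real analytic in $\Omega$.

\begin{exam}
Write $\lambda_1(B_R)=-k^2$. The first eigenfunction of $B_R$ is the radial solution $w(r)$ of $\Delta w=k^2w$ with $w(0)=1$. The function $q=w'/w$ is odd and real analytic, and
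\begin{equation}\label{eq-riccati}
q'+mq\coth r+q^2=k^2,\qquad q(R)=\beta,\qquad q'(0)=k^2/n.
\end{equation}
\end{exam}

\begin{lem}\label{lem-radial}
Let $m\geq1$. For $r>0$ we have $(S^mw^2q')'=mS^{m-2}w^2q$ and $0<q'\leq q/S$.
\end{lem}

So $t=q(r)$ is a change of variable between $r\in[0,R]$ and $t\in[0,\beta]$. From now on $r$ and $t$ are related in this way, and $q'$ means $q'(r)$. We set
\[
D=k^2-t^2=q'+mt\coth r.
\]

Next we introduce a function $\gamma$ adapted to the ball. Define $\Gamma(r)$ by
\begin{equation}\label{eq-Gamma}
\frac{\Gamma'}{\Gamma}=\frac1S\Big(\frac D{q'}-mC\Big)=\frac1S\Big(1+mC\Big(\frac q{Sq'}-1\Big)\Big),\qquad\Gamma'(0)=1.
\end{equation}
The right-hand side differs from $1/r$ by a smooth odd function, so $\Gamma$ is smooth and odd. Put $\gamma(t)=\Gamma(r)$. Lemma~\ref{lem-radial} gives $\Gamma'/\Gamma\geq1/S\geq q'/q$. Hence
\begin{equation}\label{eq-gamma}
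\gamma'>0\quad\text{and}\quad t\gamma'(t)\geq\gamma(t)\quad\text{on }[0,\beta].
\end{equation}
We extend $\gamma$ to a smooth odd function on $\R$ whose derivative is positive, and constant for large $|t|$. For $0<t<\beta$ define
\begin{equation}\label{eq-L}
L(t)=\gamma'+\frac{m\gamma\coth r}{q'}=\frac{\gamma D}{q'^2S}.
\end{equation}
Then $LS^m\,dt=d(\Gamma S^m)$, and therefore
\begin{equation}\label{eq-ball}
\omega\int_0^\beta LS^m\,dt=\gamma(\beta)|\pt B_R|.
\end{equation}
We also define
\[
\kappa=\coth r-\frac1{S(2-e^{-r})},\qquad T_t(H)=\frac{(H+1)(H-\kappa)_+}{(\coth r+1)(\coth r-\kappa)}.
\]
Since $e^{-r}<(2-e^{-r})^{-1}<C$, we have $0<\kappa<1$.

\begin{lem}\label{lem-point}
Let $0<t<\beta$, $a>0$, $H>\kappa$ and $a+mtH\leq D$. Then
\[
\gamma'(t)+\frac{m\gamma(t)H}a\geq L(t)\,T_t(H)^{m/2},
\]
with equality only if $H=\coth r$ and $a=q'$.
\end{lem}

Now we recall the Busemann functions. In the hyperboloid model $\HH^n=\{(x_0,x')\in\R\times\R^n:x_0^2-|x'|^2=1,\ x_0>0\}$, put
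\[
b_\xi(x)=-\log(x_0-x'\cdot\xi),\quad\xi\in\SS^m.
\]
Direct computation gives
\begin{equation}\label{eq-buse}
\nabla b_\xi=e^{b_\xi}(1,\xi)-x,\qquad|\nabla b_\xi|=1,\qquad\nabla^2b_\xi=-(g-db_\xi\otimes db_\xi).
\end{equation}
By the first formula, $\xi\mapsto\nabla b_\xi(x)$ is a diffeomorphism from $\SS^m$ onto the unit sphere of $T_x\HH^n$. Its differential is $e^{b_\xi(x)}\iota$, where $\iota:T_\xi\SS^m\to(\nabla b_\xi)^\perp$ is a linear isometry.

We write $\bar\nabla$ and $\bar\Delta$ for derivatives on $\SS^m$. The values of $b_\xi(x)$ and $\bar\nabla b_\xi(x)$ at a single $\xi$ determine $x$. Indeed, they determine $x_0-x'\cdot\xi$ and the part of $x'$ orthogonal to $\xi$, and hence also $x_0+x'\cdot\xi$. For a function $h$ on $\SS^m$ set
\[
\mathcal S(h)=1-\frac2m\bar\Delta h-\frac{m-2}m|\bar\nabla h|^2.
\]
For fixed $x$, the function $f(\xi)=x_0-x'\cdot\xi$ satisfies $\bar\Delta f=m(x_0-f)$ and $|\bar\nabla f|^2=2x_0f-f^2-1$. It follows that
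\begin{equation}\label{eq-round}
\mathcal S\big(\xi\mapsto b_\xi(x)\big)=e^{2b_\xi(x)}.
\end{equation}

We shall use the area formula for Lipschitz maps and Alexandrov's theorem; see \cite{EG15}. By the latter, a semiconvex function has a second order Taylor expansion almost everywhere. Its pointwise Hessian is the absolutely continuous part of its distributional Hessian, and the singular part is nonnegative.

\begin{lem}\label{lem-sob}
Let $m\geq2$ and let $h$ be semiconvex on $\SS^m$ with $\int e^{mh}d\mu=1$. Then, with $\bar\Delta h$ understood pointwise,
\[
\int_{\SS^m}e^{(m-2)h}\mathcal S(h)\,d\mu\geq1.
\]
\end{lem}

\begin{proof}
The singular part of $\bar\Delta h$ is nonnegative. So integration by parts gives
\[
\int e^{(m-2)h}\mathcal S(h)\,d\mu\geq\int e^{(m-2)h}\Big(1+\frac{m-2}m|\bar\nabla h|^2\Big)d\mu.
\]
For $m=2$ the right-hand side equals $1$. For $m\geq3$ we apply the sharp Sobolev inequality \cite{Aub76}
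\[
\int\Big(f^2+\frac4{m(m-2)}|\bar\nabla f|^2\Big)d\mu\geq\Big(\int|f|^{2m/(m-2)}d\mu\Big)^{(m-2)/m}
\]
to $f=e^{(m-2)h/2}$.
\end{proof}

\section{The hull of the first eigenfunction}\label{sec3}

In this section and the next we let $n\geq3$, and we assume
\begin{equation}\label{eq-assumption}
|\pt\Omega|=|\pt B_R|,\qquad\lambda_1(\Omega)\geq\lambda_1(B_R)=-k^2.
\end{equation}
To prove Theorem~\ref{thm1} it suffices to show that $\Omega$ is then a geodesic ball.

Let $u>0$ be the first eigenfunction of $\Omega$ and put $\varphi=\log u$. Then
\begin{equation}\label{eq-phi}
\Delta\varphi+|\nabla\varphi|^2=-\lambda_1(\Omega)\leq k^2\ \text{ in }\Omega,\qquad\pt_\nu\varphi=\beta\ \text{ on }\pt\Omega.
\end{equation}
For a tangent vector $X$ let $A(X)=\gamma(|X|)X/|X|$, and put $\LL v=\mathrm{div}\,A(\nabla v)$. The map $A$ is smooth. The eigenvalues $\gamma'(|X|)$ and $\gamma(|X|)/|X|$ of its differential lie between two positive constants. So $\LL$ is uniformly elliptic.

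Let $G(t)=\int_0^t\gamma$. We define the \emph{hull} $\psi$ to be a minimizer of
\[
J(v)=\int_\Omega G(|\nabla v|)\,dx-\gamma(\beta)\int_{\pt\Omega}v\,da
\]
among all $v\in H^1(\Omega)$ with $v\leq\varphi$. A minimizer exists. Indeed, $J$ is convex and continuous, and on this class $J(v)$ plus a constant controls $\|\nabla v\|_{L^2(\Omega)}^2+\|\max\varphi-v\|_{L^1(\pt\Omega)}$. The hull satisfies
\begin{equation}\label{eq-vi}
\int_\Omega\langle A(\nabla\psi),\nabla\zeta\rangle\,dx\geq\gamma(\beta)\int_{\pt\Omega}\zeta\,da\quad\text{if }\zeta\in H^1(\Omega),\ \psi+\zeta\leq\varphi.
\end{equation}
Solutions of the obstacle problem for a smooth uniformly elliptic quasilinear operator with a smooth obstacle are locally $C^{1,1}$ \cite{Ger73,BK74}. Thus $\psi\in C^{1,1}_{loc}(\Omega)$. We need no regularity of $\psi$ at the boundary.

\begin{prop}\label{prop-hull}
The hull has the following properties.
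\begin{enumerate}
\item $\LL\psi\geq0$ a.e.\ in $\Omega$, and $\LL\psi=0$ a.e.\ in $\{\psi<\varphi\}$. Moreover $\nabla\psi=\nabla\varphi$ and $\nabla^2\psi=\nabla^2\varphi$ a.e.\ in $\{\psi=\varphi\}$.
\item $\int_\Omega\LL\psi\,dx\leq\gamma(\beta)|\pt\Omega|$.
\item For each $t_0\in(0,\beta)$ there is a compact set $K\subset\Omega$ such that, for all $0<t\leq t_0$ and $\xi\in\SS^m$, the function $tb_\xi-\psi$ attains its supremum over $\Omega$, and does so only in $K$.
\end{enumerate}
\end{prop}

\begin{proof}
The first sentence of (1) follows from \eqref{eq-vi} with compactly supported $\zeta$. The second holds because the derivative of a Lipschitz function vanishes a.e.\ on its zero set.

For (2), take $\zeta=\chi-1$ in \eqref{eq-vi}, where $\chi\in C_c^\infty(\Omega)$ and $0\leq\chi\leq1$. This gives $\int\chi\LL\psi\,dx\leq\gamma(\beta)|\pt\Omega|$. Now let $\chi$ increase to $1$.

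For (3), fix $t_1\in(t_0,\beta)$ and let $d$ be the distance to $\pt\Omega$. For small $\delta>0$ the function $d$ is smooth on the closure of $V=\{x\in\Omega:d(x)<\delta\}$, and $-\langle\nabla\varphi,\nabla d\rangle\geq t_1$ there by \eqref{eq-phi}. Let $K=\Omega\setminus V$, and on $V$ define
\[
v=tb_\xi+c+\eta,\qquad c=\min_K(\psi-tb_\xi),\qquad\eta=\frac{t_1-t_0}{2\delta}(\delta-d)^2.
\]
Then $|\nabla v|\leq t_1$. Also $\nabla^2v=\delta^{-1}(t_1-t_0)\nabla d\otimes\nabla d+O(1)$, uniformly in $t$, $\xi$ and $\delta$. By uniform ellipticity we may fix $\delta$, independently of $t$ and $\xi$, so that $\LL v>0$ in $V$.

On $\{d=\delta\}$ we have $v\leq\psi\leq\varphi$. Along the normal segments from $\{d=\delta\}$ to $\pt\Omega$, the function $\varphi-v$ is nondecreasing. Hence $v\leq\varphi$ in $V$. So the function $\zeta$ equal to $(v-\psi)_+$ in $V$ and to $0$ in $K$ is admissible in \eqref{eq-vi}. The divergence theorem gives
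\[
\int_V\langle A(\nabla v),\nabla\zeta\rangle\,dx\leq\gamma(t_1)\int_{\pt\Omega}\zeta\,da-\int_V\zeta\LL v\,dx.
\]
Subtracting \eqref{eq-vi} and using the monotonicity of $A$, we get
\[
0\leq\int_V\langle A(\nabla v)-A(\nabla\psi),\nabla\zeta\rangle\,dx\leq-\int_V\zeta\LL v\,dx.
\]
Thus $\zeta=0$, which means $\psi-tb_\xi\geq c+\eta>c$ in $V$.
\end{proof}

\section{Estimates on the sphere at infinity and proof of Theorem~\ref{thm1}}\label{sec4}

\subsection{Contact points}

For $(t,\xi)\in(0,\beta)\times\SS^m$ define
\[
U(t,\xi)=\max_\Omega\,(tb_\xi-\psi),\qquad h=U/t.
\]
By Proposition~\ref{prop-hull}(3), $U$ is locally semiconvex in $(t,\xi)$ and convex in $t$. Let $p(t,\xi)$ be its right derivative in $t$. Then $p$ is bounded, and nondecreasing in $t$.

On the open set $\{\nabla\psi\neq0\}$, the equation $\nabla\psi(x)=t\nabla b_\xi(x)$ with $t>0$ defines a locally Lipschitz map $\Phi(x)=(t,\xi)$. Every maximum point $x$ of $tb_\xi-\psi$ satisfies $\Phi(x)=(t,\xi)$. If $U$ is differentiable at $(t,\xi)$, then
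\begin{equation}\label{eq-first}
p=b_\xi(x),\qquad\bar\nabla h=\bar\nabla b_\xi(x).
\end{equation}
In that case the maximum point is unique, and we denote it by $x(t,\xi)$.

We call $(t,\xi)$ \emph{good} if the following hold:
\begin{itemize}
\item $U$ has a second order Taylor expansion at $(t,\xi)$;
\item $\nabla\psi$ is differentiable at $x(t,\xi)$, and the statements of Proposition~\ref{prop-hull}(1) are valid there;
\item the Jacobian $J\Phi$ does not vanish at $x(t,\xi)$.
\end{itemize}
By the area formula, $\Phi$ maps null sets and the set $\{J\Phi=0\}$ to null sets. Hence almost every $(t,\xi)$ is good.

For good $(t,\xi)$ we evaluate the following quantities at $x=x(t,\xi)$:
\[
N=\frac{\nabla\psi}t,\qquad a=\nabla^2\psi(N,N),\qquad H=\frac{\Delta\psi-a}{mt}.
\]
Thus $H$ is the normalized mean curvature of the level set of $\psi$ through $x$, and
\begin{equation}\label{eq-Lpsi}
\LL\psi=\gamma'(t)a+m\gamma(t)H.
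\end{equation}

\begin{lem}\label{lem-contact}
At a good point we have $a>0$, $H>-1$ and
\begin{align}
a+mtH&\leq D,\label{eq-super}\\
J\Phi&\leq a(1+H)^me^{-mp},\label{eq-jac}\\
U_{tt}&\geq1/a,\label{eq-Utt}\\
\mathcal S(h(t,\cdot))&\leq e^{2p}y,\qquad y:=\frac{H-1}{H+1}.\label{eq-scal}
\end{align}
Equality in \eqref{eq-jac} holds only if $\nabla^2\psi=aN\otimes N+tH(g-N\otimes N)$.
\end{lem}

\begin{proof}
Since $x$ is a maximum point of $tb_\xi-\psi$, \eqref{eq-buse} shows that
\[
M:=\nabla^2\psi-t\nabla^2b_\xi=\nabla^2\psi+t(g-N\otimes N)\geq0.
\]
Differentiating the equation that defines $\Phi$ in a direction $X$, we obtain
\[
MX=dt(X)N+te^p\iota(d\xi(X)).
\]
So $\det M=(te^p)^mJ\Phi$, and $M$ is positive definite.

Let $\varepsilon_1,\dots,\varepsilon_m$ be an orthonormal basis of $T_\xi\SS^m$ and put $e_i=\iota\varepsilon_i$. Then
\[
M(N,N)=a,\qquad\sum_iM(e_i,e_i)=mt(1+H).
\]
Hence $a>0$ and $H>-1$. Hadamard's inequality and the AM--GM inequality give $\det M\leq a(t(1+H))^m$. This proves \eqref{eq-jac} and its equality case.

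If $\psi(x)=\varphi(x)$, then \eqref{eq-super} follows from \eqref{eq-phi}. Otherwise $\LL\psi=0$ at $x$. Then \eqref{eq-Lpsi} and \eqref{eq-gamma} give $a+mtH=a(1-t\gamma'/\gamma)\leq0<D$.

Finally, $U(\tilde t,\tilde\xi)\geq\tilde tb_{\tilde\xi}(\tilde x)-\psi(\tilde x)$ for all $(\tilde t,\tilde\xi,\tilde x)$, with equality at $(t,\xi,x)$. We compare second order expansions, moving $\tilde x$ in a direction $X$ and moving either $\tilde t$ or $\tilde\xi$. For every $X$ this yields
\begin{align*}
U_{tt}&\geq2\langle N,X\rangle-M(X,X),\\
\bar\nabla^2U(\varepsilon_i,\varepsilon_i)&\geq t\bar\nabla^2b_\xi(\varepsilon_i,\varepsilon_i)+2te^p\langle e_i,X\rangle-M(X,X).
\end{align*}
Taking $X=N/a$ in the first line gives \eqref{eq-Utt}. In the second line take $X=te^pe_i/M(e_i,e_i)$ and sum over $i$. By the Cauchy--Schwarz inequality,
\[
\bar\Delta h\geq\bar\Delta b_\xi+te^{2p}\sum_i\frac1{M(e_i,e_i)}\geq\bar\Delta b_\xi+\frac{me^{2p}}{1+H}.
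\]
Together with \eqref{eq-first} and \eqref{eq-round}, this gives \eqref{eq-scal}.
\end{proof}

\subsection{A Willmore type inequality}

Normalize $h$ by setting
\[
\hat h=h-\frac1m\log\int_{\SS^m}e^{mh}d\mu.
\]
For each $t$, let $E_t$ denote integration over $\SS^m$ with respect to the probability measure $e^{m\hat h}d\mu$. Put
\[
z=e^{2(p-\hat h)},\qquad Z(t)=E_t[z].
\]
The operator $\mathcal S$ ignores additive constants. So Lemma~\ref{lem-sob} and \eqref{eq-scal} give
\begin{equation}\label{eq-yamabe}
E_t[zy]=\int e^{(m-2)\hat h}e^{2p}y\,d\mu\geq1\quad\text{for a.e.\ }t.
\end{equation}
For the ball one has $z=e^{2r}$ and $y=e^{-2r}$.

\begin{prop}\label{prop-Z}
We have $Z(t)\geq e^{2r}$ for all $t\in(0,\beta)$.
\end{prop}

\begin{proof}
Let $\rho=p-\hat h$, so that $z=e^{2\rho}$. Since $\pt_th=(p-h)/t$ a.e., we have
\[
\pt_t\hat h=\pt_th-E_t[\pt_th]=\frac{\rho-E_t[\rho]}t\quad\text{a.e.}
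\]
Now $Z=\int e^{2p}e^{(m-2)\hat h}d\mu$. For fixed $\xi$, the first factor is nondecreasing in $t$, and the second is positive and locally Lipschitz. So each increment of the product is at least the integral of its pointwise derivative. Using \eqref{eq-Utt} and Fubini's theorem, we get for $t_1<t_2$
\[
Z(t_2)-Z(t_1)\geq\int_{t_1}^{t_2}\Big(2E_t\Big[\frac za\Big]+\frac{m-2}tE_t\big[e^{2\rho}(\rho-E_t[\rho])\big]\Big)dt.
\]
The last expectation is nonnegative, because $e^{2\rho}$ is an increasing function of $\rho$. Therefore $Z$ is nondecreasing and $Z'\geq2E_t[z/a]$ a.e.

Since $H=(1+y)/(1-y)$, \eqref{eq-super} says that
\[
\frac1a\geq\Theta_t(y):=\Big(D-mt\frac{1+y}{1-y}\Big)^{-1}.
\]
Here $\Theta_t$ is defined on the interval of those $y<1$ for which the bracket is positive. The bracket is concave and decreasing, so $\Theta_t$ is convex and increasing. We apply Jensen's inequality for the probability measure $Z^{-1}ze^{m\hat h}d\mu$. By \eqref{eq-yamabe}, the mean of $y$ for this measure is at least $1/Z$. Hence, for a.e.\ $t$, the number $1/Z$ lies in the domain of $\Theta_t$ and
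\[
(\log Z)'\geq2\Theta_t(1/Z).
\]
On the other hand, $dr/dt=1/q'=\Theta_t(e^{-2r})$.

Put $Y=\log Z-2r$. The singular part of the derivative of $Y$ is nonnegative, and $Y'\geq0$ a.e.\ in $\{Y<0\}$. Also $Z\geq1$, by \eqref{eq-yamabe} and $y<1$, so $Y(0+)\geq0$. Suppose that $Y(t_2)<0$. Let $t_1$ be the supremum of those $t<t_2$ with $Y(t)\geq0$, or $t_1=0$ if there are none. Since $Y$ has no downward jumps, $Y(t_1+)\geq0$ and $t_1<t_2$. But $Y$ is nondecreasing on $(t_1,t_2]$, so $Y(t_2)\geq0$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop-willmore}
For a.e.\ $t\in(0,\beta)$,
\begin{equation}\label{eq-willmore}
\int_{\SS^m}T_t(H)^{m/2}\frac{e^{mp}}{(1+H)^m}\,d\mu\geq S^m.
\end{equation}
Equality implies that $H\geq\kappa$ for a.e.\ $\xi$.
\end{prop}

\begin{proof}
Write $H_0=\coth r$ and $F=(H_0+1)(H_0-\kappa)$. Since $e^{mp}=z^{m/2}e^{m\hat h}$ and $m\geq2$, the left-hand side of \eqref{eq-willmore} equals
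\[
E_t\Big[\Big(\frac zF\,\frac{(H-\kappa)_+}{H+1}\Big)^{m/2}\Big]\geq\Big(\frac1FE_t\Big[z\frac{(H-\kappa)_+}{H+1}\Big]\Big)^{m/2}.
\]
Next,
\[
\frac{(H-\kappa)_+}{H+1}\geq\frac{H-\kappa}{H+1}=\frac{1+\kappa}2\,y+\frac{1-\kappa}2,
\]
and the inequality is strict where $H<\kappa$. Both coefficients on the right are positive. So \eqref{eq-yamabe} and Proposition~\ref{prop-Z} give
\[
E_t\Big[z\frac{(H-\kappa)_+}{H+1}\Big]\geq\frac{1+\kappa}2+\frac{1-\kappa}2e^{2r}=e^{2r}\frac{H_0-\kappa}{H_0+1}=S^2F.
\]
In the last two steps we used $(H_0-1)/(H_0+1)=e^{-2r}$ and $H_0+1=e^r/S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

At every good point we have
\begin{equation}\label{eq-point}
\frac{\LL\psi}a\geq L(t)\,T_t(H)^{m/2}.
\end{equation}
For $H>\kappa$ this follows from \eqref{eq-Lpsi}, \eqref{eq-super} and Lemma~\ref{lem-point}. For $H\leq\kappa$ the right-hand side vanishes, and $\LL\psi\geq0$ because $\psi$ is the hull.

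We use in turn Proposition~\ref{prop-hull}(2), the area formula with $\LL\psi\geq0$, and then \eqref{eq-jac}, \eqref{eq-point}, \eqref{eq-willmore} and \eqref{eq-ball}:
\begin{align*}
\gamma(\beta)|\pt\Omega|&\geq\int_\Omega\LL\psi\,dx\geq\omega\int_0^\beta\!\int_{\SS^m}\frac{\LL\psi}{J\Phi}(x(t,\xi))\,d\mu\,dt\\
&\geq\omega\int_0^\beta\!\int_{\SS^m}\frac{\LL\psi}a\,\frac{e^{mp}}{(1+H)^m}\,d\mu\,dt\\
&\geq\omega\int_0^\beta L\int_{\SS^m}T_t(H)^{m/2}\frac{e^{mp}}{(1+H)^m}\,d\mu\,dt\\
&\geq\omega\int_0^\beta LS^m\,dt=\gamma(\beta)|\pt B_R|.
\end{align*}
By \eqref{eq-assumption}, all these inequalities are equalities.

Proposition~\ref{prop-willmore} now gives $H\geq\kappa>0$ for a.e.\ $(t,\xi)$. At such points $\LL\psi>0$, so $\psi=\varphi$ at $x(t,\xi)$. Equality in \eqref{eq-point} excludes $H=\kappa$, and by Lemma~\ref{lem-point} it forces $H=\coth r$ and $a=q'$. Equality in \eqref{eq-jac} then gives
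\begin{equation}\label{eq-rigid}
\nabla^2\varphi=q'(r)N\otimes N+q(r)\coth r\,(g-N\otimes N)
\end{equation}
at $x(t,\xi)$, where $r=q^{-1}(|\nabla\varphi|)$ and $N=\nabla\varphi/|\nabla\varphi|$.

These points $x(t,\xi)$ cannot lie in a null set, because $\Phi$ is locally Lipschitz. Both sides of \eqref{eq-rigid} are real analytic on $\{0<|\nabla\varphi|<\beta\}$. Hence \eqref{eq-rigid} holds on some component $W$ of this open set.

On $W$, \eqref{eq-rigid} means that $\nabla r=N$, that $\nabla_NN=0$, and that $\nabla_XN=(\coth r)X$ for $X\perp N$. So in the hyperboloid model the map $x\mapsto x\cosh r-N\sinh r$ has zero differential on $W$. Let $o\in\HH^n$ be its value and let $\varrho$ be the distance from $o$. Then $\varrho=r$ and $\nabla\varphi=q(\varrho)\nabla\varrho$ on $W$. Thus $u$ is a constant multiple of $w(\varrho)$ on $W$, and by analyticity on all of $\Omega$.

The boundary condition now reads $q(\varrho)\langle\nabla\varrho,\nu\rangle=\beta=q(R)$ on $\pt\Omega$. Since $q$ is strictly increasing, $\varrho\geq R$ on $\pt\Omega$. At a point of $\pt\Omega$ farthest from $o$ we have $\nu=\nabla\varrho$, so $\varrho=R$ there. Therefore $\varrho\equiv R$ on $\pt\Omega$, and $\Omega$ is the geodesic ball of radius $R$ centered at $o$. This proves Theorem~\ref{thm1}.\qed

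\section{Proof of Theorem~\ref{thm2}}\label{sec5}

We begin with the vector field criterion.

\begin{lem}\label{lem-protter}
Let $P$ be a smooth vector field on $\overline\Omega$ with $\mathrm{div}\,P+|P|^2\leq k^2$ in $\Omega$ and $\langle P,\nu\rangle>\beta$ on $\pt\Omega$. Then $\lambda_1(\Omega)>-k^2$.
\end{lem}

\begin{proof}
Let $u>0$ be the first eigenfunction. Applying the divergence theorem to $u^2P$, we find
\[
(\lambda_1(\Omega)+k^2)\int_\Omega u^2dx\geq\int_\Omega|\nabla u-uP|^2dx+\int_{\pt\Omega}(\langle P,\nu\rangle-\beta)u^2da>0.\qedhere
\]
\end{proof}

Now let $n=2$, and use polar coordinates $(r,\theta)$ about the center of $B_R$. Let $k$, $w$ and $q$ be as in Section~\ref{sec2}, with $m=1$. Define
\[
v=k^2-2q\coth r=q'+q^2-q\coth r.
\]
This function is smooth and even, and $v(0)=0$. From \eqref{eq-riccati} one checks that
\begin{gather}
q''=-(\coth r+2q)q'+\frac q{S^2},\qquad v'=\frac{2q}{S^2}-2q'\coth r,\label{eq-v1}\\
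v''+(\coth r+2q)v'=\frac{4v}{S^2}.\label{eq-v2}
\end{gather}
By \eqref{eq-v2}, $u_\epsilon=w(1+\epsilon v\cos2\theta)$ is a smooth solution of $\Delta u_\epsilon=k^2u_\epsilon$ on $\HH^2$. For small $\epsilon$ it is positive on $B_{R+1}$. There $P=\nabla\log u_\epsilon$ satisfies $\mathrm{div}\,P+|P|^2=k^2$.

In what follows, $S$, $C$, $v$, $v'$, $v''$, $a:=q'$ and $a':=q''$ are evaluated at $r=R$, and $c=\coth R$. Put
\[
\chi=\frac{aSC}\beta,\qquad\text{so that}\qquad v'=\frac{2\beta}{S^2}(1-\chi).
\]
Assume for now that $\chi>1$. We verify this below for large $R$.

Consider the domain $\Omega_\epsilon=\{r<\rho(\theta)\}$ with
\[
\rho=R+\epsilon f\cos2\theta+\epsilon^2(\rho_2(\theta)+\tau),\qquad f=-\frac{v'}a\neq0.
\]
The function $\rho_2$ and the constant $\tau$ are to be chosen. The outward unit normal is
\[
\nu=\frac{\pt_r-\rho'\sinh^{-2}\!\rho\,\pt_\theta}{\sqrt{1+\rho'^2\sinh^{-2}\!\rho}}.
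\]
Expand $\langle P,\nu\rangle$ in $\epsilon$. The first order term vanishes by the choice of $f$, and we obtain
\[
\langle P,\nu\rangle=\beta+\epsilon^2\big(a\tau+a\rho_2+Q(\theta)\big)+O(\epsilon^3),
\]
where
\[
Q=\Big(\frac{a'f^2}2+v''f-vv'\Big)\cos^22\theta-\frac{4fv+2\beta f^2}{S^2}\sin^22\theta.
\]
We choose $\rho_2=-Q/a$, so that
\begin{equation}\label{eq-normal}
\langle P,\nu\rangle=\beta+a\tau\epsilon^2+O(\epsilon^3).
\end{equation}
By \eqref{eq-v1}, \eqref{eq-v2} and $v'=-af$, the mean value of $\rho_2$ is
\[
\bar\rho_2=-\frac{f^2}4\Big(c+2\beta-\frac{3\beta}{aS^2}-\frac{2av}{v'}\Big).
\]
Hence the perimeter is
\begin{align*}
|\pt\Omega_\epsilon|&=\int_0^{2\pi}\sqrt{\sinh^2\rho+\rho'^2}\,d\theta\\
&=2\pi S+2\pi\epsilon^2\Big(C(\bar\rho_2+\tau)+\frac{Sf^2}4+\frac{f^2}S\Big)+O(\epsilon^3)\\
&=|\pt B_R|+2\pi C\epsilon^2\Big(\tau+\frac{f^2}4\mathcal E\Big)+O(\epsilon^3),
\end{align*}
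where
\begin{equation}\label{eq-E}
\mathcal E=\frac3{SC}+\frac{3\beta}{aS^2}-2\beta+\frac{2av}{v'}=\frac3{SC}+\frac{3c}\chi-2\beta-\frac vc\cdot\frac\chi{\chi-1}.
\end{equation}
By the implicit function theorem, there is a smooth function $\tau(\epsilon)$ with $\tau(0)=-f^2\mathcal E/4$ for which $|\pt\Omega_\epsilon|=|\pt B_R|$.

If $\mathcal E<0$, then $\tau(0)>0$. In that case \eqref{eq-normal} and Lemma~\ref{lem-protter} give $\lambda_1(\Omega_\epsilon)>-k^2=\lambda_1(B_R)$ for all small $\epsilon\neq0$. So it remains to show that $\chi>1$ and $\mathcal E<0$ when $R$ is large.

Fix $\beta\in(0,2/3)$ and let $R\to\infty$. The number $k$ depends on $R$, but the following estimates do not involve it. By Lemma~\ref{lem-radial} we have $0<a\leq\beta/S$, and so $v\to-\beta(1-\beta)$. The same lemma shows that $q$ is increasing and that $q(r)/\tanh(r/2)$ is nonincreasing. Thus for $0<r<R$,
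\[
w(r)\geq w(R)e^{-\beta(R-r)},\qquad q(r)\geq\beta\tanh(r/2),\qquad\frac C{\sinh r}\geq e^{R-r}.
\]
Integrating the identity in Lemma~\ref{lem-radial}, we obtain
\[
\chi=\frac C{\beta w(R)^2}\int_0^R\frac{w^2q}{\sinh r}\,dr\geq\int_0^Re^{(1-2\beta)s}\tanh\frac{R-s}2\,ds.
\]
By monotone convergence,
\[
\liminf_{R\to\infty}\chi\geq
\begin{cases}
+\infty,&0<\beta\leq1/2,\\
1/(2\beta-1)>3,&1/2<\beta<2/3.
\end{cases}
\]
In particular $\chi>1$ for large $R$. Since $1/\chi$ and $\chi/(\chi-1)$ decrease in $\chi$, \eqref{eq-E} gives
\[
\limsup_{R\to\infty}\mathcal E\leq
\begin{cases}
-\beta(1+\beta),&0<\beta\leq1/2,\\
\frac32(3\beta-2),&1/2<\beta<2/3.
\end{cases}
\]
Both values are negative. This proves Theorem~\ref{thm2}.\qed

\section{Auxiliary results}\label{sec6}

Here we prove the two lemmas on the ball that were stated in Section~\ref{sec2}.

\begin{proof}[Proof of Lemma~\ref{lem-radial}]
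Since $(S^mw')'=k^2S^mw$, both $w$ and $q$ are positive for $r>0$. Differentiating \eqref{eq-riccati} gives
\[
q''+(m\coth r+2q)q'=\frac{mq}{S^2}.
\]
This is the stated identity, and integrating it from $0$ shows that $q'>0$. The function $j=q-Sq'$ vanishes at $0$ and satisfies
\[
j'+\frac mSj=\big((m-1)(C-1)+2qS\big)q'>0.
\]
So $j\tanh^m(r/2)$ is increasing, and $j\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-point}]
Since $H>0$, the left-hand side is strictly decreasing in $a$. So we may assume that $a=D-mtH$. Put $s=H-\coth r$. Then
\[
a=q'(1-c_0s),\qquad\gamma'a+m\gamma H=q'L(1-c_2s),
\]
where
\[
c_0=\frac{mt}{q'},\qquad c_2=\frac{m(t\gamma'-\gamma)}{q'L}.
\]
Both $1-c_0s$ and $1-c_2s$ are positive, and $c_2\geq0$ by \eqref{eq-gamma}. The two expressions for $L$ in \eqref{eq-L} give
\[
c_1:=c_0-c_2=\frac{m\gamma D}{q'^2L}=mS.
\]
Hence
\[
1-c_0s\leq(1-c_1s)(1-c_2s)\leq e^{-c_1s}(1-c_2s),
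\]
and the second inequality is strict unless $s=0$. That is,
\[
\gamma'+\frac{m\gamma H}a=L\,\frac{1-c_2s}{1-c_0s}\geq Le^{mSs}.
\]
On the other hand, by the definition of $\kappa$,
\[
T_t(H)=\big(1+Se^{-r}s\big)\big(1+S(2-e^{-r})s\big)\leq e^{2Ss},
\]
since both factors are positive. This proves the inequality. Equality requires $s=0$, and then $a=q'$.
\end{proof}

\end{document}
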